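\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PS}{PS}
\newcommand{\INF}{{}^\infty}
\newcommand{\zero}{\bar 0}
\newcommand{\Lt}{\mathtt{L}}
\newcommand{\Rt}{\mathtt{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}

\title{Simulation by countable subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which one-dimensional subshifts can be simulated by a countable subshift of finite type (SFT), that is, obtained from its set of rows by a symbol map. In dimension three and higher, they are exactly the countable effectively closed subshifts. In dimension two there is one further condition: the set of periodic points must be decidable. These are the countable counterparts of the simulation theorems of Hochman, of Aubrun and Sablik, and of Durand, Romashchenko and Shen. We also prove a conjecture of Salo and T\"orm\"a: a two-dimensional SFT with the bounded signal property in every direction is countable. In fact, all its configurations are semilinear.
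\end{abstract}

\section{Introduction}

Much of what is known about the power of multidimensional subshifts of finite type (SFTs) is summed up by the simulation theorems. Hochman \cite{Ho09} proved that every effectively closed one-dimensional subshift is a factor of the set of rows of a three-dimensional SFT, and the dimension was lowered to two in \cite{AuSa13,DuRoSh12}. Effective closedness is also necessary, so these theorems say exactly what local rules can do along a line. Their proofs run on an infinite hierarchy of grids, and such a hierarchy always produces uncountably many configurations.

Countable SFTs were studied by Ballier, Durand and Jeandel \cite{BaDuJe08}, who showed that countability has real consequences, such as the existence of periodic configurations. More restrictions were found in \cite{BaJe13}. On the other hand, countable SFTs can have high Cantor-Bendixson ranks \cite{JeVa11,SaTo13,To18}, computationally complex derivatives, and infinite descending chains of configurations \cite{SaTo13}. Salo and T\"orm\"a \cite{SaTo13} concluded that countability is a weak restriction. However, each of these results has its own construction, and none of them says how weak the restriction is.

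The closest results to a simulation theorem are due to T\"orm\"a, who asked when the vertically constant extension of a one-dimensional subshift $X$ is a factor of a countable SFT. He found necessary conditions \cite{To20}, and proved them sufficient for subshifts of countable sofic shifts \cite{To20} and of computable gap width shifts \cite{To24}. Vertical constancy forces every point of $X$ to be eventually periodic and the language of $X$ to be decidable, so it excludes most of the behavior seen in countable SFTs. For general SFTs, Pavlov and Schraudner \cite{PaSc15} classified the sofic shifts that occur as sets of rows in dimension two.

As our main result, we characterize the factors of the sets of rows of countable SFTs in every dimension $d\geq 2$. For $d\geq 3$, every countable effectively closed subshift occurs (Corollary~\ref{cor:Three}), so that countability imposes no restriction beyond the obvious one. For $d=2$, such a subshift occurs if and only if its set of periodic points is decidable (Theorem~\ref{thm:Two}). Thus, unlike in the classical theorems, the third dimension cannot be removed. The obstruction is a thin one, as it can always be overcome by adding isolated periodic orbits (Corollary~\ref{cor:Almost}).

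The difficulty is that every row must be checked at all scales, while the limits of the checking apparatus must form a countable set. We repeatedly compress the row into sparser and sparser sequences, erase its periodic parts once they have been verified, and compute only near the symbols that remain. The compression uses Krieger's markers. The grids of squares that run counter machines come from \cite{SaTo13}, and confining an aperiodic construction to a finite region in order to retain countability is an idea used in \cite{To24}. We use the latter through Kari's deterministic tile sets \cite{Ka92}.

We then turn the question around, and ask when simple lines force an SFT to be countable. The only formal conjecture of \cite{SaTo13} states that this happens if the SFT has the bounded signal property in every direction. We prove it in Theorem~\ref{thm:Signals}, independently of the other results.

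\section{Definitions and notation}

A \emph{subshift} is a closed translation-invariant subset of $A^{\Z^d}$, where $A$ is a finite alphabet. It is an \emph{SFT} if it is defined by finitely many forbidden patterns. A configuration is \emph{uniform} if it uses only one symbol. For a one-dimensional subshift $X$, we write $\B_n(X)$ for its set of words of length $n$. We say $X$ is \emph{effectively closed} if it is defined by a computable list of forbidden words, and then $X_t$ denotes the SFT defined by the first $t$ of them. It has \emph{decidable periodic points} if one can decide, given a nonempty word $u$, whether $\INF u^\infty\in X$.

A \emph{row} of a configuration is its restriction to a line parallel to the first axis, and $\PS(Y)$ is the set of rows of a subshift $Y\subset B^{\Z^d}$. We say $Y$ \emph{simulates} $X\subset A^\Z$ if $\pi(\PS(Y))=X$ for some symbol map $\pi:B\to A$. Up to a higher block recoding of $Y$, this means that $X$ is a factor of the action of $\Z$ on $Y$ by horizontal translation.

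We use two standard facts. A homeomorphism of a nonempty countable compact metric space has a periodic point, since a minimal subset has an isolated point. A countable subshift has zero entropy, since its invariant measures are atomic.

A set of Wang tiles is \emph{deterministic} if each tile is determined by its south and west colors. We need the following two results.

\begin{lemma}[\cite{Ka92}]
\label{lem:Kari}
From a Turing machine one can compute a deterministic tile set that tiles the plane if and only if the machine does not halt on the empty input.
\end{lemma}

\begin{lemma}[Krieger's marker lemma, Lemma 10.1.8 of \cite{LiMa95}]
\label{lem:Marker}
For a one-dimensional subshift $X$ and $n\geq1$, there is a block map that selects a set of \emph{markers} in each $x\in X$ as follows. Distinct markers are at distance at least $n$, and if no marker is at distance less than $n$ from $i$, then $x_{[i-n,i+n]}$ has a period less than $n$.
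\end{lemma}

If $X$ is an SFT, the two conditions are decidable, so such a map can be found by search.

\subsection{Conventions on local rules}

We call the elements of $\Z^2$ \emph{pixels}. A \emph{rectangle} is a product $I\times J$ of nonempty intervals, which may be infinite. By marking sides on pixels, local rules can require that a region is divided into rectangles, that a rectangle is cut by lines running all the way across it, or that a symbol is constant on a rectangle or on each of its rows. We use this without comment. Since we count configurations, it is understood that symbols carry no information other than what is described.

A \emph{marked row} on an interval $I$ is a word over $\{\Lt,*,\Rt\}$ indexed by $I$, whose adjacent pairs are among $\Lt\Lt$, $\Lt{*}$, ${*}\Rt$ and $\Rt\Rt$, and which does not begin with $\Rt$ or end with $\Lt$. Conditions on an end of an interval are void if that end does not exist. A marked row has at most one $*$, and exactly one if $I$ is finite.

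A \emph{sweep} on $I\times J$ assigns a marked row to each $j\in J$, and flags some of the rows as \emph{final}, subject to the following local rules.
\begin{itemize}
\item A row with $*$ at its right end is final. A final row has $\Lt$ everywhere except at its right end.
\item The bottom row, and each row directly above a final one, has $\Rt$ everywhere except at its left end.
\item Any other row is the row below it shifted one step to the right, with $\Lt$ entering at the left end.
\end{itemize}

\begin{lemma}
\label{lem:Sweep}
If $I$ is finite, the $*$ of a sweep runs cyclically through $I$, so final rows occur with period $|I|$. If $I$ is infinite, there is at most one final row, and none if there is a bottom row. A rectangle has countably many sweeps, and exactly one if it has a bottom row.
\end{lemma}

\begin{proof}
The finite case is clear. If $I$ is infinite, a bottom row or a row above a final one has infinitely many symbols $\Rt$. Shifting preserves this, so no later row is final. On either side of the final row, or everywhere if there is none, the symbol at $(i,j)$ is a marked row read at $i-j$. This leaves countably many choices.
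\end{proof}

\section{Basic results}

\subsection{Necessary conditions}

We begin with the upper bound that our constructions will meet. Its second part adapts an argument of \cite{To20}.

\begin{proposition}
\label{prop:Necessary}
If a countable SFT $Y\subset B^{\Z^d}$ simulates $X$, then $X$ is countable and effectively closed. If $d=2$, then $X$ has decidable periodic points.
\end{proposition}

\begin{proof}
Countability is clear. By compactness, a word is absent from $X$ if and only if, for some $n$, it is not the image under $\pi$ of the central word of any locally valid pattern of radius $n$. Hence $X$ is effectively closed, and we can enumerate the words $u$ with $\INF u^\infty\notin X$.

Let $d=2$ and $x=\INF u^\infty\in X$. The configurations of $Y$ whose row $0$ maps to $x$ form a nonempty countable compact set, invariant under translation by $(|u|,0)$. So one of them has a period $(q,0)$ with $q$ a positive multiple of $|u|$. For a given $q$, the configurations with this period form a one-dimensional SFT in the vertical direction, and we can decide whether one of them has a row that maps to $x$. Thus we can also enumerate the words $u$ with $\INF u^\infty\in X$.
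\end{proof}

\subsection{The one-dimensional step}

Let $\zero$ be the all-zero sequence. For $s\geq2$, let $G_s\subset\{0,1\}^\Z$ be the SFT in which distinct $1$s are at distance at least $s$, and every $1$ belongs to a \emph{triple}, meaning three $1$s at positions $i$, $i+s$ and $i+2s$. In particular, the nearest neighbor of each $1$ is at distance exactly $s$.

\begin{definition}
A \emph{tower} over $X$ is a computable sequence $(Z_s,f_s)_{s\geq2}$, where $Z_2\supset Z_3\supset\cdots$ are SFTs with intersection $X$ and $f_s:Z_s\to G_s$ are block maps, such that $f_s^{-1}(\zero)$ is a nonempty subset of $X\cap f_{s+1}^{-1}(\zero)$ and $f_s$ is injective on the rest of $Z_s$.
\end{definition}

\begin{lemma}
\label{lem:Tower}
A nonempty countable effectively closed subshift $X$ with decidable periodic points has a tower.
\end{lemma}

\begin{proof}
We choose increasing sequences $(n_s)$ and $(t_s)$ and put $Z_s=X_{t_s}$. Writing $n=n_s$ and $m=\lfloor n/5s\rfloor-1$, we require that $|\B_{4n+1}(Z_s)|\leq2^m$, and that the points of $Z_s$ with a period less than $n$ form a nonempty subset of $X$. As $X$ has zero entropy and a periodic point, it satisfies these conditions itself when $n$ is large. Then so does $X_t$ for all large $t$. The conditions are decidable by assumption, so the sequences can be found by search.

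Consider the following words of length $5s$:
\[ w_0=0^{5s},\qquad w_1=(10^{s-1})^30^{2s},\qquad w_*=(10^{s-1})^40^s. \]
Fix an injection $\B_{4n+1}(Z_s)\to\{0,1\}^m$, and markers for $Z_s$ as in Lemma~\ref{lem:Marker}. Starting at each marker $i$ of $x$, the map $f_s$ writes $w_*w_{b_1}\cdots w_{b_m}$, where $b_1\cdots b_m$ encodes $x_{[i-2n,i+2n]}$. Elsewhere it writes $0$. These words do not overlap, and $f_s(x)\in G_s$. From $f_s(x)$ we can recover the markers, as the positions where four $1$s at spacing $s$ begin, and also the symbols of $x$ within distance $2n$ of them.

We use the following observation and its mirror image. If $x$ has period $p<n$ on $[j-2n,j-1]$ and period $q<n$ on $[j-2n,j]$, then
\begin{equation}
\label{eq:Extend}
x_j=x_{j-q}=x_{j-q-p}=x_{j-p}.
\end{equation}
If $x$ has no markers, each of its subwords of length $2n+1$ has a period less than $n$, and by \eqref{eq:Extend} so does $x$. Conversely, a point with such a period has no markers. This gives the conditions on $f_s^{-1}(\zero)$.

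Suppose $f_s(x)=f_s(x')\neq\zero$ and $x\neq x'$. By symmetry, we may let $j$ be the first position to the right of some marker at which they differ. No marker is within distance $2n$ of $j$. Hence $x$ and $x'$ agree on $[j-2n,j-1]$, and have some periods $p<n$ and $q<n$, respectively, on $[j-2n,j]$. Applying \eqref{eq:Extend} to $x'$ gives $x'_j=x'_{j-p}=x_{j-p}=x_j$, a contradiction.
\end{proof}

A function $\Phi:\{0,1\}^{2r+1}\to\{0,1,\bot\}$ defines a block map whose \emph{domain} is the set of sequences on which $\Phi$ never outputs $\bot$. The next lemma says that each level of a tower can be computed from the previous one, without looking back at $x$.

\begin{lemma}
\label{lem:Steps}
Given a tower, one can compute from $s$ a function $\Phi_s$ as above, of some radius $r_s$, defining a block map $\phi_s:D_s\to G_{s+1}$ with domain $D_s\subset G_s$ and $\phi_s(\zero)=\zero$, such that the following holds for $x\in Z_s$. We have $f_s(x)\in D_s$ if and only if $x\in Z_{s+1}$, and in that case $\phi_s(f_s(x))=f_{s+1}(x)$.
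\end{lemma}

\begin{proof}
Let $\rho$ exceed the radius of $f_{s+1}$ and the lengths of the forbidden words of $Z_{s+1}$. For $x\in Z_s$, let $g(x)=\bot$ if $x_{[-\rho,\rho]}$ does not occur in $Z_{s+1}$, and otherwise let $g(x)$ be the output of the local rule of $f_{s+1}$ at the origin. Since $g$ vanishes on $f_s^{-1}(\zero)$, it is constant on every fiber of $f_s$. By compactness, there is an $r$ such that $f_s(x)_{[-r,r]}$ determines $g(x)$, and it can be found by search. This defines a local rule on $\B_{2r+1}(f_s(Z_s))$, which we extend by $\bot$. Finally, we increase the radius in order to restrict the domain to those points of $G_s$ whose image is in $G_{s+1}$.
\end{proof}

\section{Simulation in two dimensions}

\begin{theorem}
\label{thm:Two}
A nonempty one-dimensional subshift is simulated by a countable two-dimensional SFT if and only if it is countable, is effectively closed and has decidable periodic points.
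\end{theorem}

Our SFT will have one row containing a point $x$. Above it is a stack of horizontal bands, and band number $s$ computes $f_{s+1}(x)$ from $f_s(x)$. The band is blank except near the $1$s of $f_s(x)$, where it contains rectangular machines built from squares of side $s$. We arrange that a single finite square forces the row $x$ to be present, so that all other configurations are degenerate.

\subsection{Cells and blocks}

A \emph{tile system} is a sequence $(T_s)_{s\geq s_0}$ of Wang tile sets, with $s_0\geq2$, such that the colors of $T_s$ belong to $[0,s)^m$ for a fixed $m$, and membership in $T_s$ is decidable in space $O(\log s)$. Some colors are \emph{boundary colors}, and some of these are \emph{ports}, both recognizable in the same space. Ports occur only on north and south sides, and the first coordinate of a port is its \emph{offset}. An \emph{array} is a possibly infinite rectangle of matching tiles that has boundary colors on its outer edges and nowhere else.

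\begin{construction}[Drawing a tile system at all scales]
\label{con:Blocks}
Each pixel is either \emph{blank} or belongs to a rectangle called a \emph{block}. The pixels directly to the east and west of a block are blank. A block is cut into \emph{cells} by horizontal and vertical lines running across it. Each cell carries a sweep in which the top row is final, if there is one, and no other row is. By Lemma~\ref{lem:Sweep}, a cell is either a finite square, or has infinite width and height. If one cell of a block is a square of side $s$, then all of them are, and $s$ is the \emph{level} of the block. We forbid levels below $s_0$.

A cell has a \emph{label} from a finite set, written on all its pixels, and a fixed number of \emph{counters}. A counter is a marked row repeated on every row of the cell. In a finite cell, its value is the offset of its $*$, a number in $[0,s)$. Local rules make the label of a finite cell tell which counters are $0$, which are $s-1$, and which are equal. They can also force a counter to differ by $-1$, $0$ or $1$ from a counter of the cell below. So a column of cells can run a deterministic counter machine with counters bounded by $s-1$, one step per cell. Such a machine can perform any computation that uses space $O(\log s)$ \cite{FiMeRo68}. If it halts, it does so in fewer than $s^c$ steps, for a constant $c\geq1$.

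Some of the horizontal lines of a block, including its top and bottom, are \emph{thick}. A \emph{clock}, formed by $c$ counters, is increased by one modulo $s^c$ from each cell to the one above. It is $0$ exactly in the cells directly above a thick line, and $s^c-1$ exactly in those directly below one. Thus the thick lines divide each column into \emph{boxes} of $s^c$ cells. Another $4m$ counters are constant on a box, and hold four colors. The labels record which sides of the box are on the boundary of the block, and which have ports. The remaining counters run a machine from its initial configuration in the bottom cell of the box, and it must have accepted by the top cell. It checks that the colors form a tile of $T_s$ and are consistent with these records.

The north color of a box is copied to the south color of the box above it in the same block. Horizontally adjacent cells must agree on which coordinates of the color of their common side are equal to the last digit of the clock. That digit takes all values within a box, so the colors match.

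If the south side of a box has a port, the pixel at its offset on the bottom row of the box is an \emph{inlet}. In local terms, an inlet is a pixel on the bottom row of a suitably labeled cell at which a designated counter has its $*$. This definition also applies to infinite cells. \emph{Outlets} are defined symmetrically on top rows.
\end{construction}

\begin{lemma}
\label{lem:Blocks}
The blocks of level $s$ correspond bijectively, up to translation, to the arrays of $T_s$. A configuration has at most four infinite cells, and there are countably many possibilities for each. The infinite cells have at most two inlets and at most two outlets in total.
\end{lemma}

\begin{proof}
The content of a box is determined by its tile, which gives the first claim. An infinite cell contains a quadrant, and two quadrants of the same orientation intersect. So there are at most four infinite cells, of which at most two have a bottom row and at most two have a top row. Each has at most one inlet and one outlet. It is determined by its domain, label, sweep and counters.
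\end{proof}

\subsection{Forcing blocks to be made of finite machines}

The machines of level $s$ must be wide enough to compute $\Phi_s$, and we have no a priori bound on this width. Yet an infinitely wide machine could hold arbitrary data, so it has to be excluded by local rules. The following lemma does this.

\begin{lemma}
\label{lem:Fuse}
Let $(N_s)_{s\geq2}$ be a computable sequence of positive integers. There are $s_0\geq 2$ and deterministic tile sets $(F_s)_{s\geq s_0}$, computable in space $O(\log s)$ and of description length $O(\log s)$, such that $F_s$ tiles an $N_s\times N_s$ square but does not tile the plane.
\end{lemma}

\begin{proof}
By Kleene's recursion theorem, we may define a program $p$ in terms of its own code. Let $M_k$ be the machine that runs $p$ on the input $k$, and let $\tau_k$ be the tile set given for $M_k$ by Lemma~\ref{lem:Kari}. From the code of $p$ we obtain a machine $Q$ that prints $\tau_0,\tau_1,\ldots$ in order, whether or not the $M_k$ halt. Let $t_k$ be the time at which $Q$ finishes printing $\tau_k$. On input $k$, the program $p$ computes
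\[ n_k=\max\{N_s \;|\; 2\leq s\leq2^{t_{k+1}}\}, \]
and halts if and only if $\tau_k$ tiles an $n_k\times n_k$ square.

If $M_k$ did not halt, then $\tau_k$ would tile the plane, hence the square, and $M_k$ would halt. So $M_k$ halts, and $\tau_k$ tiles the square but not the plane. Put $s_0=2^{t_0}$, and let $F_s$ be the last tile set that $Q$ prints within $\log_2s$ steps.
\end{proof}

Fix a tower, and the maps $\phi_s$ of Lemma~\ref{lem:Steps}. Put $R_s=r_s+2s$, and let $E_s(z)$ be the set of integers within distance $R_s$ of a $1$ of the sequence $z$. The \emph{extent} of a block is its projection to the horizontal axis. Its \emph{input} and \emph{output} are the indicator sequences of the horizontal positions of its inlets and outlets.

\begin{lemma}
\label{lem:Chips}
There are a tile system and numbers $W_s$ and $H_s$ with the following property. Every block of level $s$ has height $H_s$, and is divided by vertical walls into \emph{chips} of width $W_s$. Its extent $I$, input $z$ and output $z'$ satisfy:
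\begin{enumerate}[\rm(B1)]
\item $z\in D_s$ and $z'=\phi_s(z)$;
\item $E_s(z)\subset I$;
\item the left end of every chip is in $E_s(z)$.
\end{enumerate}
Conversely, an interval $I$ divided into intervals of length $W_s$, together with $z\in D_s$ satisfying {\rm(B2)} and {\rm(B3)}, comes from exactly one block, up to vertical translation.
\end{lemma}

\begin{proof}
Let $P$ be a machine that prints $\Phi_s$ on input $s$. Let $N_s$ be the least power of two that is at least $R_s$ and at least the running time of $P$ on $s$. Put $W_s=sN_s$, and take $s_0$ and $F_s$ from Lemma~\ref{lem:Fuse}. Let $\ell=\lceil\log_2s\rceil$. We describe the arrays of $T_s$ in five layers; positions, rows and columns now refer to tiles.

\emph{Walls.} Vertical lines, including the west and east boundaries, divide the array into chips. Each chip carries a sweep whose top row is final, if there is one.

\emph{Data.} Each column holds a tuple $(u^-,u,u^+,v,a,b)$. Here $u$ and $v$ are offsets in $[0,s)$ or the value `none', and they give the ports at the bottom and the top of the column. The entries $u^\pm$ are of the same kind or equal to $\#$, and $a$ and $b$ are colors of $F_s$. Each row of a chip also holds a tuple, its \emph{bus}, which equals the data of the column where the sweep has its $*$. At a wall between two chips, the pair $(u,u^+)$ on the left bus equals the pair $(u^-,u)$ on the right bus. At the west boundary the bus has $u^-=\#$, and at the east boundary it has $u^+=\#$.

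\emph{Tiles of $F_s$.} Every position holds a tile of $F_s$. Neighboring tiles in a chip match, except across the upper edge of a final row. On the bottom row and on rows directly above final ones, the south colors are the entries $a$ of the columns. On the west wall of a chip, the west color is the entry $b$ of the bus.

\emph{Timer.} Each row of a chip is a number in base $K^\ell$, with one digit per column, where the constant $K$ is chosen below. The number increases by one from each row to the next, without overflow. All digits are $0$ on the bottom row and maximal on the top row.

\emph{Computation.} The rows of a chip are successive configurations of a fixed deterministic one-tape machine $M$, with $\ell$ tape squares per column. It starts on the bottom row with $s$ and the data on its tape, never leaves the chip, and must have accepted by the top row. We take for $K$ a power of two such that $M$ halts in fewer than $K^n$ steps on tapes of length $n$.

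On a chip of $N$ columns, $M$ checks the following.
\begin{enumerate}[(M1)]
\item $N=N_s$.
\item The words formed by the entries $a$ and $b$ are the lexicographically least pair of south and west sides of an $N\times N$ square tiled by $F_s$.
\item Replace each offset $i$ by $0^i10^{s-1-i}$, and `none' and $\#$ by $0^s$. Then the entries $u^-$, $u$ and $u^+$ form three words, with concatenation $w$ of length $3W_s$. On the middle third of $w$, the rule $\Phi_s$ outputs the word formed by the entries $v$. The first position of the middle third is within distance $R_s$ of a $1$ of $w$. If the entries $u^-$ are $\#$, then the first $R_s$ symbols of the middle third are $0$, and symmetrically for $u^+$.
\end{enumerate}
All of this can be done in space $O(\ell N)$, and thus within the chip if the tape alphabet is large enough. For (M1), run $P$ for at most $N$ steps. For (M2), try all pairs and fill the square one row at a time, using determinism. For (M3), any symbol of $w$ can be recomputed from the data when it is needed.

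Each rule involves only a position and its four neighbors, and can be checked in space $O(\log s)$. Writing on every inner edge the contents of the two positions that it separates, we obtain a tile system.

Suppose a chip has infinite width. By Lemma~\ref{lem:Sweep}, it has at most one final row, and it cannot have both a bottom row and a top row. Hence it contains arbitrarily large squares correctly tiled by $F_s$, which is impossible. So each chip has a finite width $N$, and the timer forces its height to be exactly $K^{\ell N}$. Then $M$ accepts, so $N=N_s$, and this determines $H_s$. The sweeps of all chips of the array are synchronous, so the entries $u^\pm$ are the inputs of the neighboring chips, or $\#$ if there is no neighbor. As $W_s\geq R_s\geq r_s$, condition (M3) for all chips is equivalent to (B1)--(B3). Here we use that, by (B2), the rule $\Phi_s$ sees only $0$s at positions outside $I$.

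Conversely, let $I$ and $z$ be given. Since $z\in G_s$ and $\phi_s(z)\in G_{s+1}$, each column needs at most one inlet and one outlet. The entries $u^-,u,u^+,v$ are then forced, and $a,b$ are forced by (M2). All other layers are determined by the data, and they are valid. In particular, the top row is final because $N_s$ divides $K^{\ell N_s}$.
\end{proof}

\subsection{Stacking the blocks}

A \emph{layout} of width $W$ of a set $E\subset\Z$ is a family of disjoint intervals of length $W$ that cover $E$ and have their left ends in $E$.

\begin{lemma}
\label{lem:Layout}
Every $E\subset\Z$ has at least one and at most $W+1$ layouts of width $W$. It has exactly one if it misses intervals of length $W$ arbitrarily far to the left.
\end{lemma}

\begin{proof}
Once we know which interval contains $n$, if any, the layout is determined to the right of $n$, since each further interval must begin at the first uncovered point of $E$. There are at most $W+1$ cases, and only one if $E$ misses $(n-W,n]$. Letting $n\to-\infty$ gives the bounds. For existence, cover $E\cap[n,\infty)$ greedily and take a limit.
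\end{proof}

\begin{construction}[The SFT of a tower]
\label{con:Tower}
Each row is of one of three kinds. Read from the bottom up, the kinds form a marked row on $\Z$: \emph{ground} rows, at most one \emph{base} row, and \emph{sky} rows. Ground rows hold a single fixed symbol. The base holds a point $x\in Z_{s_0}$, and its outlets are the positions of the $1$s of $f_{s_0}(x)$. The sky follows Construction~\ref{con:Blocks}, for the tile system of Lemma~\ref{lem:Chips}. Finally, a pixel is an outlet if and only if the pixel above it is an inlet.
\end{construction}

\begin{lemma}
\label{lem:Structure}
Apply Construction~\ref{con:Tower} to a tower over $X$, and put $h_{s_0}=1$ and $h_{s+1}=h_s+H_s$.
\begin{enumerate}[\rm(i)]
\item A configuration without a base has no finite cells.
\item If row $0$ is a base holding $x$, then $x\in X$. The blocks of level $s$ occupy the rows $[h_s,h_{s+1})$, and their chips form a layout of width $W_s$ of $E_s(f_s(x))$. These blocks are determined by $x$ and the layout.
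\item Every $x\in X$ is the base of a configuration.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{contact} is an outlet together with the inlet above it. Its \emph{height} is the row of the inlet, and its \emph{spacing} is the distance to the nearest other contact of the same height. Consider a block of level $s$. By (B2), its extent contains all positions within distance $2s$ of its inlets. The same holds for its outlets, since each of them is within horizontal distance $r_s$ of an inlet. By (B1), the contacts on its bottom therefore have spacing $s$, and those on its top have spacing $s+1$. By (B3), its input contains a triple. Contacts on top of the base have spacing $s_0$.

For (i), suppose there is a finite cell, and take a block of least level $s$. It has three inlets, whose contacts have spacing $s$. The outlets below them cannot belong to a block with finite cells, as its level would be $s-1$. So all three belong to infinite cells, contrary to Lemma~\ref{lem:Blocks}.

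For (ii), note that an infinite cell with a top row extends infinitely far down. Hence every outlet belongs to the base or to a block with finite cells. We show by induction that $x\in Z_s$, and that the contacts of spacing $s$ are exactly the $1$s of $z=f_s(x)$, at height $h_s$. For $s=s_0$ this is clear. Assume it for $s$. Every block of level $s$ then begins on row $h_s$, and its input is the restriction of $z$ to its extent.

Consider a triple of $z$. At most two inlets belong to infinite cells, so one inlet of the triple belongs to a block with finite cells. Its level is $s$ because of the spacing, and its extent contains the whole triple. Thus every $1$ of $z$ is an inlet of a block of level $s$. By (B2) and (B3), the chips of these blocks form a layout of $E_s(z)$. Inlets of distinct blocks are more than $2R_s$ apart, so a window of radius $r_s$ meets the input of at most one block. By (B1), $z\in D_s$, and the outputs of the blocks together form $\phi_s(z)$. Lemma~\ref{lem:Steps} now completes the induction, and $x\in\bigcap_sZ_s=X$. Since blocks are flanked by blank pixels, the extents are the maximal intervals formed by adjacent chips of the layout. So the blocks are determined by Lemma~\ref{lem:Chips}.

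For (iii), choose a layout of $E_s(f_s(x))$ for each $s$, and let $I$ be a maximal interval formed by adjacent chips. The $R_s$-neighborhood of a $1$ of $f_s(x)$ is an interval covered by the layout, so it is contained in $I$ or disjoint from it. Hence the restriction of $f_s(x)$ to $I$, extended by $0$s, is in $D_s$ and satisfies (B2) and (B3). Place the corresponding blocks on the rows $[h_s,h_{s+1})$, and leave the rest of the sky blank. The outlets of each level are the inlets of the next, by Lemma~\ref{lem:Steps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Two}]
Necessity is Proposition~\ref{prop:Necessary}. For sufficiency, let $Y$ be given by Construction~\ref{con:Tower} for the tower of Lemma~\ref{lem:Tower}. By Lemmas~\ref{lem:Blocks} and~\ref{lem:Structure}, countably many configurations of $Y$ have no base. Any other configuration is determined by the position of the base, its content $x\in X$, the layouts, and at most four infinite cells.

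Fix $x\in X$. The set of limit points of the left tail of $x$ contains a periodic point $x'$. If $s$ exceeds the period of $x'$, then $f_s(x')=\zero$, as distinct $1$s in $G_s$ are at distance at least $s$. By continuity, $f_s(x)$ then has arbitrarily long runs of $0$s arbitrarily far to the left. By Lemma~\ref{lem:Layout}, the layout is unique for all large $s$, and there are finitely many choices for the other levels. Since $X$ is countable, so is $Y$.

Finally, add a vertically constant layer holding a point of a fixed periodic orbit of $X$. Let $\pi$ read the symbol of $x$ on the base, and the new layer elsewhere. The resulting SFT is countable and simulates $X$.
\end{proof}

In particular, every nonempty countable effectively closed subshift with finitely many periodic points is simulated in two dimensions. Nothing is assumed about the computability of its language or of its other points. In general, the only error that we need to allow is the following.

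\begin{corollary}
\label{cor:Almost}
For every nonempty countable effectively closed subshift $X$, a countable two-dimensional SFT simulates some $X'\supset X$ such that $X'\setminus X$ consists of periodic points that are isolated in $X'$.
\end{corollary}

\begin{proof}
Let $P_n$ be the set of points of $X_n$ with least period $n$, and put $X'=X\cup\bigcup_nP_n$. Then $X'$ is the intersection of the computable sequence of SFTs $X_t\cup\bigcup_{n<t}P_n$, so it is effectively closed. A point of least period $n$ is in $X'$ if and only if it is in $P_n$, which is decidable. Each $X'\setminus X_t$ is finite, so the new points are isolated.
\end{proof}

\section{Simulation in three dimensions}

With one more dimension, the machines can handle whole rows at a time, and periodic points need no special treatment. The construction then applies to every effectively closed subshift, and adds only countably many degenerate configurations to it.

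For $x\in A^\Z$ and a word $w$, let $O_w$ be the set of positions at which an occurrence of $w$ begins in $x$. The reason for working with these sets is that they are locally arithmetic progressions, whatever $x$ is.

\begin{lemma}
\label{lem:Progression}
If $|w|\geq2s$, and $i<j<k$ are consecutive elements of $O_w$ with $j-i\leq s$ and $k-j\leq s$, then $j-i=k-j$.
\end{lemma}

\begin{proof}
Both differences are periods of $w$, so their greatest common divisor $g$ is one too, by the theorem of Fine and Wilf \cite{FiWi65}. The word $x_{[i,j+|w|)}$ has period $j-i$, and its prefix $w$ has the period $g$, which divides $j-i$. So the whole word has period $g$, and $i+g\in O_w$. Hence $j-i=g$, and likewise $k-j=g$.
\end{proof}

\begin{theorem}
\label{thm:Three}
Let $X\subset A^\Z$ be effectively closed. There is a three-dimensional SFT $Y$, some of whose symbols are \emph{seed symbols} labeled by $A$, with the following properties.
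\begin{enumerate}[\rm(i)]
\item If a configuration has a seed symbol, then its seed symbols fill exactly one row, and their labels form a point of $X$.
\item Each $x\in X$ occurs in this way on each row of $\Z^3$ in exactly one configuration.
\item Only countably many configurations have no seed symbol.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $|A|\geq2$. Write $\Z^3=\Z\times\Z^2$, so that there is one row over each pixel. The first layer of $Y$ is constant on rows, and is a two-dimensional SFT given by Construction~\ref{con:Tower}. We use the tower in which every $Z_s$ is the SFT of marked rows on $\Z$, and $f_s$ writes $(10^{s-1})^{|A|^{2s}}$ starting at the $*$, and $0$ elsewhere. The $*$ on the base is called the \emph{seed}, and the row over it holds a sequence $x\in A^\Z$ of seed symbols. We let the machine $P$ of Lemma~\ref{lem:Chips} run so long that one chip covers $E_s(f_s(\cdot))$. When there is a seed, there is then one chip of each level, in a position determined by the seed.

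\emph{Registers.} Each cell has an \emph{old} and a \emph{new} register. A register is a subset of $\Z$, written on the row over every pixel of the cell. Both registers are constant on boxes, and the new register of a box is the old register of the box above it in the same block. On the bottom of a block, the old register of a box is empty if the box has no inlet. Otherwise it is the set carried by the outlet below. An outlet of a cell carries the new register of that cell. The outlets of the base carry the sets $O_w$ for $w\in A^{2s_0}$, in lexicographic order. This last rule is local, since these outlets are within a bounded distance of the seed.

The label of a box names the operation that gives its new register. It may keep its old register, take the old register of its left or right neighbor, or intersect its old register with $O-2$, where $O$ is the old register of its left neighbor. It may also keep its old register and require it to be empty. By these operations we can copy, swap, intersect and test the registers of adjacent columns.

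\emph{The program.} At level $s$, the inlets will carry the sets $O_w$ with $w\in A^{2s}$, in order. If $v\in A^{2s+2}$ has the prefix $v'$ and the suffix $v''$ of length $2s$, then
\[ O_v=O_{v'}\cap(O_{v''}-2). \]
So we can compute from $s$ a finite list of operations that forms all the sets $O_v$, moves them in order to the columns with outlets, and requires $O_v=\emptyset$ whenever $v$ contains one of the first $s$ forbidden words of $X$. At all times, each register is empty or equal to some $O_w$ with $|w|\geq2s$. We let $P$ print this list after $\Phi_s$, and run so long that the chip has all the columns used by the list. After its checks, the machine $M$ goes through the list. For each operation, its head visits the relevant column in a special state, and the tiles there display the operation in their labels. All other boxes keep their registers. These changes do not affect the lemmas of the previous section.

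By induction on $s$, the registers of a configuration with a seed are determined by $x$, and all tests are passed if and only if $x\in X$.

\emph{Guards.} It remains to restrict the registers of infinite cells. Let $O$ be a register of a cell $I\times J$. Cut $\Z$ into intervals, called \emph{gaps}, just before each element of $O$. For each gap $U$, we put a sweep on $U\times J$, constant in the direction of $I$. Each row of this sweep also has a bit telling whether it is \emph{settled}. The bottom row is not settled, and any other row is settled if and only if the row below it is settled or final. We require that if two adjacent gaps are both settled at some $j\in J$, then $j$ is final for both of them or for neither.

In a cell of side $s$, the sweeps and bits are determined by $O$, and only gaps shorter than $s$ ever become settled. By Lemma~\ref{lem:Progression}, adjacent gaps of this kind have the same length in the registers of our program. So the requirement holds.

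In an infinite cell, $J$ is infinite, and each bounded gap is settled at all but finitely many $j\in J$. Two adjacent bounded gaps thus have the same final rows on an infinite interval, so they have the same length and the same sweep. Hence $O$ is a finite or infinite arithmetic progression, and its bounded gaps all look alike. There are at most two unbounded gaps, and their bits are monotone in $j$. By Lemma~\ref{lem:Sweep}, there are countably many possibilities for $O$ and its guard.

\emph{Conclusion.} If there is no seed, there are no finite cells by Lemma~\ref{lem:Structure}. There are at most four infinite cells, with countably many possibilities for each, which proves (iii). If there is a seed, the chip of level $s$ extends at least $2s$ pixels to both sides of it. So the chips meet every upward quadrant, and there are no infinite cells. The configuration is then determined by the seed and $x$, and it is valid if and only if $x\in X$. This proves (i) and (ii).
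\end{proof}

\begin{corollary}
\label{cor:Three}
Let $d\geq3$. A nonempty one-dimensional subshift is simulated by a countable $d$-dimensional SFT if and only if it is countable and effectively closed.
\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{prop:Necessary}. If $X$ is countable, so is the SFT of Theorem~\ref{thm:Three}. Add a layer whose rows all equal one point of a fixed periodic orbit of $X$, and let $\pi$ read the seed symbols where they occur and the new layer elsewhere. For $d>3$, extend the configurations constantly in the other directions.
\end{proof}

\begin{example}
Let $C$ be a recursively enumerable, undecidable set of positive integers. Forbid $11$, the words $10^n10^{n+1}$ and $0^{n+1}10^n1$ for all $n\geq1$, and $10^n1$ for $n\in C$. The resulting subshift consists of $\zero$, the orbit of $\INF010^\infty$, and the orbits of $\INF(10^n)^\infty$ for positive $n\notin C$. It is simulated by a countable SFT in dimension three, but by none in dimension two.
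\end{example}

\section{The bounded signal property in every direction}

In this section all SFTs are two-dimensional. Following \cite{SaTo13}, an SFT $Y$ has the \emph{bounded signal property} along a primitive vector $v\in\Z^2$ if it is conjugate to an SFT whose restrictions to the lines $u+\Z v$ all belong to one countable one-dimensional SFT. The conjugacy may depend on $v$. A configuration is \emph{semilinear} if the set of positions of each symbol is definable in Presburger arithmetic. There are only countably many such configurations.

\begin{theorem}
\label{thm:Signals}
If an SFT has the bounded signal property in every direction, then all its configurations are semilinear. In particular, it is countable.
\end{theorem}

The idea is that regions of a periodic background must be convex, up to an error that depends on the direction. We show by induction on the number of backgrounds that finitely many directions suffice to rule out any zig-zag motion. Fix an SFT $Y$ as in the theorem.

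\subsection{A normal form}

\begin{lemma}
\label{lem:Lines}
For each primitive $v$ there are $p,c,R\geq1$ such that the following hold for all $y\in Y$ and $u\in\Z^2$.
\begin{enumerate}[\rm(L1)]
\item At most $c$ points $w\in u+\Z v$ satisfy $y_w\neq y_{w+pv}$.
\item If $y$ agrees with a doubly periodic $y'\in Y$ on the balls of radius $R$ around $u$ and $u+mv$, then it agrees with $y'$ at $u+jv$ for all $0\leq j\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the de Bruijn graph of a countable one-dimensional SFT, each strongly connected component that has an edge is a cycle. A path never returns to a component that it has left. So it follows the cycles at all but boundedly many steps, and if it meets a periodic path at two times, it follows that path in between. This proves both claims for the conjugate SFT. They pass to $Y$ because the conjugacy and its inverse have finite radii.
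\end{proof}

By (L1), the configurations of $Y$ have only countably many restrictions to any rational line. The validity of (L1) and (L2) for all $v$ is preserved by conjugacies, by changes of coordinates in $SL_2(\Z)$, and by grouping symbols into square blocks. So is semilinearity, in both directions. A \emph{change} is a pair of horizontally adjacent distinct symbols.

\begin{lemma}
\label{lem:Normal}
We may assume that $Y$ is defined by nearest neighbor rules, that each row has at most $c$ changes, and that every configuration of $Y$ with constant rows is uniform.
\end{lemma}

\begin{proof}
By grouping and recoding, we get nearest neighbor rules and $p=1$ in (L1) for both axes. Doubly periodic configurations are then uniform. We claim that any $y\in Y$ with a period $(a,b)$, where $a>cb>0$, is uniform.

If columns $i$ and $i+1$ differ, then $i$ is congruent modulo $a$ to the position of a change on one of the rows $1,\ldots,b$. So there is an $i_0$ such that columns $i_0+ka$ and $i_0+ka+1$ are equal for all $k$. If $y$ is not uniform, it has a change, say $y_{(i-1,j)}\neq y_{(i,j)}$ with $i_0<i\leq i_0+a$. Replace each column in $(i_0+2ka,i_0+(2k+1)a]$ by its left neighbor. This keeps the configuration valid and alters it at $(i,j)+2k(a,b)$. We can do so independently for each $k$, which gives uncountably many restrictions to one line, a contradiction.

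Now change coordinates so that $(c+1,1)$ becomes horizontal. Group and recode again, to get nearest neighbor rules and $p=1$ horizontally, with a new constant $c$. A configuration with constant rows comes from one with a period parallel to the old vector $(c+1,1)$, so it is uniform.
\end{proof}

A \emph{run} is a maximal constant interval of a row. A \emph{line of speed $v$} is a real line $\{(i_0+vt,t)\}$, where $t$ is the vertical coordinate.

\begin{lemma}
\label{lem:Runs}
There is an $L\geq1$ such that the following hold in all $y\in Y$.
\begin{enumerate}[\rm(N1)]
\item A row has at most one run of each symbol that is \emph{long}, meaning of length at least $L$. If row $t$ has $\alpha$ on $[a,b]$, then the rows $t\pm1$ have $\alpha$ on $[a+L,b-L]$.
\item For each rational $v$ and each $\rho$, there is an $R$ with the following property. If a line of speed $v$ meets runs of $\alpha$ on two rows, at distance at least $R$ from their ends, then on every row in between it meets a run of $\alpha$ at distance at least $\rho$ from its ends.
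\end{enumerate}
\end{lemma}

\begin{proof}
For any $R$, every sufficiently long horizontal segment of $\alpha$s contains the center of a ball of radius $R$ filled with $\alpha$, and the uniform $\alpha$-configuration is in $Y$. Indeed, as rows have at most $c$ changes, longer and longer segments contain the centers of larger and larger balls without changes. Any limit of such balls has constant rows, and is uniform by Lemma~\ref{lem:Normal}.

Now (N1) follows by applying the horizontal case of (L2) to the rows $t-1$, $t$ and $t+1$. By (N1), a point deep inside a run is the center of a large uniform ball. So (N2) follows by applying (L2) to all lattice lines of speed $v$ near the given line.
\end{proof}

\subsection{Channels}

A \emph{channel} of \emph{margin} $M\geq5L$ consists of a configuration $y\in Y$, a finite interval $J$ of rows, and two symbols $\alpha$ and $\beta$, such that every row $t\in J$ has a run of $\alpha$ and, to its right, a run of $\beta$, both of length at least $M$. Let $\lambda(t)$ be the right end of the former and $\mu(t)$ the left end of the latter. By (N1), we have $\alpha\neq\beta$, and $\lambda$ and $\mu$ move by at most $L$ per row. The \emph{content} of row $t$ is its word on $[\lambda(t),\mu(t)]$, and its \emph{width} is $\mu(t)-\lambda(t)$. The runs strictly between $\lambda(t)$ and $\mu(t)$ are \emph{inner}. The \emph{rank} of the channel is the number of symbols that have a long inner run on some row.

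A subinterval of $J$ is \emph{$q$-regular} if the following holds for its rows in each residue class modulo $q$. Their contents have the same sequence of run symbols, and for each $j$, the positions of their $j$th changes form an arithmetic progression. This property passes to subintervals and to multiples of $q$. On a $q$-regular interval, each of $\lambda$ and $\mu$ is within $2qL$ of an affine function whose slope is in the finite set $V_q=\frac1q\Z\cap[-L,L]$.

\begin{lemma}
\label{lem:Narrow}
For each $w_0$ there are $q$ and $C$ such that every channel can be cut into at most $C$ intervals, each of which is $q$-regular or has only rows of width greater than $w_0$.
\end{lemma}

\begin{proof}
Suppose two rows of a channel have the same content $w$. Take the contents of these rows and of those between them, and extend each by $\alpha$s to the left and $\beta$s to the right. Because of the margin, we obtain a locally valid strip, which we call a \emph{loop} at $w$. Loops at $w$ can be concatenated, by translating one so that its first row is the last row of the other.

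Any two loops $A$ and $B$ at $w$ commute. Otherwise $AB$ and $BA$ are distinct loops with the same displacement vector, and their bi-infinite concatenations are configurations of $Y$ with uncountably many restrictions to one line. So every loop at $w$ is an initial part of the infinite repetition of the shortest one. It is thus $q$-regular, if $q$ is a multiple of the vertical displacement of the shortest loop.

There are finitely many contents of width at most $w_0$, so one $q$ works for all of them. In a given channel, cut out the interval from the first row of width at most $w_0$ to the last row with the same content, and continue above it. Each content is used at most once.
\end{proof}

\begin{lemma}
\label{lem:Channels}
For each $k$ there are $M_k$ and $q_k$ such that every channel of margin $M_k$ and rank at most $k$ can be cut into at most $M_k$ intervals that are $q_k$-regular.
\end{lemma}

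\begin{proof}
A channel of rank $0$ has width at most $cL$, so Lemma~\ref{lem:Narrow} applies. Let $k\geq1$, and write $M=M_{k-1}$, $q=q_{k-1}$ and $V=V_q$. By Lemma~\ref{lem:Narrow}, it suffices to treat channels all of whose widths exceed a constant $w_0$. Both $w_0$ and the margin will be chosen last.

We cut the channel into \emph{epochs}. Let $t_1$ be its first row. Given $t_i$, choose a longest inner run on that row, and let $\gamma_i$ be its symbol. If the width of the row is $w$, the length of this run is at least $(w-1)/c$, which we may assume to be at least $M$. Let $t_{i+1}$ be the next row on which $\gamma_i$ has no run of length at least $M$. The $i$th epoch is $[t_i,t_{i+1})\cap J$. By (N1), the long run of $\gamma_i$ stays between those of $\alpha$ and $\beta$ during the epoch. It divides the epoch into two channels of margin $M$ and rank at most $k-1$. So each epoch consists of at most $2M$ intervals that are $q$-regular, which we call \emph{pieces}.

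It remains to bound the number of epochs. Let $m=4c$, let $K$ be greater than $m+1$ times the size of the alphabet, and let $n=2|V|K$. Suppose there are at least $n$ epochs, and consider only the first $n$.

\emph{Straightening the borders.} Fix a sequence $\Lambda_0<\Lambda_1<\cdots<\Lambda_{2Mn+1}$, growing fast enough for the argument below. There are at most $2Mn$ pieces, so for some $j$, no piece has its length in $(\Lambda_j,\Lambda_{j+1}]$. Define a continuous piecewise affine approximation $\bar\lambda$ of $\lambda$ as follows. On a piece longer than $\Lambda_{j+1}$, use the slope in $V$ given by regularity. On the other pieces, use the slope of the nearest such piece, or $0$ if there is none. Define $\bar\mu$ in the same way. The errors $|\lambda-\bar\lambda|$ and $|\mu-\bar\mu|$ are at most a number $e$ that depends only on $\Lambda_j$, $M$, $n$, $q$ and $L$. On each side of a corner, the functions are affine for at least $\Lambda_{j+1}$ rows.

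We claim that $\bar\lambda$ is concave. Suppose its slope increases from $v$ to $v'$ at row $t$, and consider the line of speed $(v+v')/2$ through $(\lambda(t)+1,t)$. On the rows $t\pm\Lambda_{j+1}$, this line is to the left of $\lambda$ by at least $\Lambda_{j+1}/2q-2e-1$, and by at most $2L\Lambda_{j+1}$. Only finitely many speeds can arise here. Hence, if $\Lambda_{j+1}$ is large enough compared to $e$, and the margin is large enough compared to $\Lambda_{j+1}$, then (N2) shows that $y_{(\lambda(t)+1,t)}=\alpha$. This contradicts the definition of $\lambda$. Symmetrically, $\bar\mu$ is convex.

\emph{Finding a run that survives.} Each of $\bar\lambda$ and $\bar\mu$ has fewer than $|V|$ corners. So there are $K$ consecutive times $t_i$ over whose span both functions are affine. On this span, consider the $m+1$ lines
\[ \bar\lambda+\tfrac hm(\bar\mu-\bar\lambda),\qquad h=0,\ldots,m, \]
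whose speeds belong to a fixed finite set. Let $R$ be given by (N2) for these speeds and $\rho=M$. On a row $t_i$ of width $w$, the outermost lines are within $e$ of $\lambda$ and $\mu$, and consecutive lines are at most $(w+2e)/4c$ apart. The run of $\gamma_i$ has length at least $(w-1)/c$. So if $w_0$ is large enough, one of the lines meets this run at distance at least $R$ from its ends.

By the choice of $K$, two indices $i<i'$ have the same symbol and the same line. By (N2), the symbol $\gamma_i$ has a run of length at least $M$ on every row from $t_i$ to $t_{i'}$. One of these rows is $t_{i+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Signals}]
Let $y\in Y$. Each row of $y$ has a left-infinite run and a right-infinite run. By (N1), their symbols $\alpha$ and $\beta$ do not depend on the row, and if $\alpha=\beta$, then $y$ is uniform. Otherwise every finite interval of rows is a channel of arbitrarily large margin, whose rank is at most the size $k$ of the alphabet. By Lemma~\ref{lem:Channels} and compactness, $\Z$ can be cut into at most $M_k$ possibly infinite intervals that are $q_k$-regular. On each residue class of rows in each of them, the changes lie on finitely many arithmetic progressions and separate a fixed sequence of symbols. So $y$ is semilinear.
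\end{proof}

\section{Future work}

It is natural to ask whether every countable effectively closed $\Z^d$-subshift is a factor of a subaction of a countable SFT of higher dimension. Our proof of Theorem~\ref{thm:Three} uses Lemma~\ref{lem:Progression}, which has no direct analogue for $d\geq2$: the set of occurrences of a large pattern can have an arbitrary staircase as its boundary.

We have characterized sets of rows up to a symbol map. The subshifts that are equal to $\PS(Y)$ for a countable SFT $Y$ must also display the auxiliary computations, and we do not know how to describe them.

Finally, the question behind Theorem~\ref{thm:Signals} is also asked in \cite{SaTo13} for SFTs whose lines belong to countable sofic shifts. In that case (L1) still holds but (L2) may fail, and our argument does not apply.

\end{document}
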